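# A short proof of Bytsko's theorem on tensor space representations of the Temperley–Lieb algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bytsko proved that a Hermitian Temperley–Lieb matrix on $\mathbb C^n\otimes\mathbb C^n$ of rank $r$ and loop parameter $Q$ satisfies either $Q^2=n^2/r\in\{1,2,3\}$, or $n^2\ge 4r$ and $Q\ge\max(2,n/r)$. We give a short, self-contained proof without Jones–Wenzl projectors. It rests on one tridiagonal Gram matrix and the rank–nullity theorem. In a separate section we prove the sharper bound $Q\ge 2n/(r+1)$, which Bytsko conjectured.

## 1. Introduction

Let $H=\mathbb C^n$, let $Q>0$, and let $T$ be an operator on $H\otimes H$ of rank $r\ge1$. On any tensor power of $H$, write $T_i$ for $T$ acting on factors $i$ and $i+1$. Thus $T_i$ and $T_j$ commute when $|i-j|\ge2$. We assume throughout that

$$T^*=T,\qquad T^2=QT,\qquad T_1T_2T_1=T_1,\qquad T_2T_1T_2=T_2 .$$

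**Theorem 1** (Bytsko [2, Theorem 1]). *One of the following holds:*

- *(a) $r=n^2$, $Q=1$ and $T=I$;*
- *(b) $r=n^2/2$ and $Q=\sqrt2$;*
- *(c) $r=n^2/3$ and $Q=\sqrt3$;*
- *(d) $r\le n^2/4$ and $Q\ge\max(2,n/r)$.*

### Previous proofs

The proof in [2] uses the recursively defined Jones–Wenzl projectors $P_N$ and has four parts.

1. Five auxiliary identities lead to a cubic relation for the difference between $P_N$ and its shift. This relation restricts $Q<2$ to the values $2\cos(\pi/k)$ found by Jones [6].
2. The trace of $P_N$ is computed in terms of Chebyshev polynomials, and its sign is analysed.
3. The values of $Q$ at which the recursion breaks down are treated separately, by an integrality argument and an inspection of cases.
4. The bound $Q\ge n/r$ is quoted from [1].

Part 1 can be shortened by using Wenzl's theorem on sequences of projections [11]. That theorem is itself proved with the projector recursion, and parts 2–4 remain. This is the simplest earlier route to the whole theorem that I know.

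Lechner [7] recently recovered the case $Q<2$ from a more general theorem on unitary Hecke $R$-matrices. His proof uses type II₁ subfactors and Wenzl's results on Markov traces of Hecke algebras. The same three values of $Q$ occur in the work of Rowell and Wang [10] on localizing the Jones representations.

### What is new

Section 2 proves all of Theorem 1, including the bound $Q\ge n/r$, from elementary linear algebra and the rational root theorem.

Instead of constructing projectors, we move a single vector along the tensor product. The Gram matrix of the resulting vectors is a multiple of $QI-A$, where $A$ is the adjacency matrix of a path. Positivity of this matrix restricts $Q$, and its invertibility gives a dimension count. When $Q<2$, the numbers $Q$ and $n/\sqrt r$ turn out to be the largest eigenvalue of the same path, so they are equal. The argument needs no projector recursion, Markov trace, quantization theorem or inspection of cases.

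Section 3, which is not needed for Theorem 1, proves the following.

**Theorem 2.** *Every $T$ as above satisfies $Q\ge 2n/(r+1)$.*

This was conjectured in [2, §5.2]. To my knowledge it has remained open; the later paper [3] still uses the bound $n/r$.

### Credit for ingredients

The vectors in the Lemma below realize the classical one-arc standard module of the Temperley–Lieb algebra, whose Gram matrix is well known. See [9] for standard modules and [4] for their use in rank one spin chains. Counting common kernels one site at a time is the method of Movassagh et al. [8], who obtained the same recurrence for generic projections. The link between norms of graphs and the Jones values is classical [5]. The final integrality step is the one used in [2].

## 2. Proof of Theorem 1

Let $A_m$ be the $m\times m$ matrix with entries $1$ where $|i-j|=1$ and $0$ elsewhere. Its eigenvectors are $(\sin j\theta)_{j=1}^m$, with eigenvalues $2\cos\theta$, for $\theta=k\pi/(m+1)$ and $1\le k\le m$. So its largest eigenvalue

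$$\lambda_m=2\cos\frac{\pi}{m+1}$$

has an eigenvector with positive entries, and $0=\lambda_1<\lambda_2<\cdots\to2$.

Let $E$ be the range of $T$. Let $K_m\subset H^{\otimes m}$ be the common kernel of $T_1,\dots,T_{m-1}$, with $K_0=\mathbb C$ and $K_1=H$. Put $d_m=\dim K_m$.

### 2.1. The Gram matrix

**Lemma.** *Let $m\ge1$.*

- *(i) If $Q<\lambda_m$, then $d_{m-1}=0$.*
- *(ii) If $Q>\lambda_m$, then $d_{m+1}=nd_m-rd_{m-1}$.*

*Proof.* Let $G=QI-A_m$. Given $v\in K_{m-1}\otimes E\subset H^{\otimes(m+1)}$, define

$$v_m=v,\qquad v_j=-T_jv_{j+1}\quad(j=m-1,\dots,1).$$

We claim that

$$T_iv_j=G_{ij}\,v_i\qquad(1\le i,j\le m).\tag{1}$$

Each $v_j$ lies in the range of $T_j$. Hence

$$T_jv_j=Qv_j,\qquad T_{j-1}v_j=-v_{j-1},\qquad T_{j+1}v_j=-T_{j+1}T_jv_{j+1}=-v_{j+1}.$$

If $i\le j-2$, then $T_i$ commutes with $T_j,\dots,T_{m-1}$ and kills $v$, so $T_iv_j=0$. If $i\ge j+2$, then $v_j=\pm T_j\cdots T_{i-2}v_{i-1}$, and the cases already treated give $T_iv_j=\mp T_j\cdots T_{i-2}v_i=0$. This proves (1).

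(i) By (1),

$$Q\langle v_i,v_j\rangle=\langle T_iv_i,v_j\rangle=\langle v_i,T_iv_j\rangle=G_{ij}\|v_i\|^2 .$$

Interchanging adjacent $i$ and $j$ shows that all the $v_i$ have the same norm. Their Gram matrix is therefore $Q^{-1}\|v\|^2G$, and it must be positive semidefinite. If $Q<\lambda_m$, then $G$ has a negative eigenvalue, so $v=0$. Thus $K_{m-1}\otimes E=0$, and $d_{m-1}=0$.

(ii) Since $K_m\subset K_{m-1}\otimes H$, the operator $T_m$ restricts to a map

$$K_m\otimes H\longrightarrow K_{m-1}\otimes E$$

with kernel $K_{m+1}$. If $Q>\lambda_m$, then $G$ is invertible. By (1), the vector $w=\sum_j(G^{-1})_{jm}v_j$ satisfies $T_iw=0$ for $i<m$ and $T_mw=v$. So $w\in K_m\otimes H$ is a preimage of $v$. The map is therefore onto, and rank–nullity gives (ii). ∎

### 2.2. The dichotomy

Put $s=n/\sqrt r$ and $x_j=d_j/r^{j/2}\ge0$, and set $x_{-1}=0$. Thus $x_0=1$ and $x_1=s$. Let $N\ge2$ be any integer with $Q>\lambda_{N-1}$. By (ii),

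$$x_{j-1}+x_{j+1}=s\,x_j\qquad(0\le j\le N-1).\tag{2}$$

In other words, the vector $x=(x_0,\dots,x_{N-1})$ satisfies $sx-A_Nx=(0,\dots,0,x_N)$. Pairing with a positive eigenvector $u=(u_1,\dots,u_N)$ of $A_N$ for $\lambda_N$ gives $(s-\lambda_N)\langle u,x\rangle=u_Nx_N$. Since $\langle u,x\rangle>0$, we conclude that

$$s\ge\lambda_N,\quad\text{with equality if }d_N=0.\tag{3}$$

**If $Q\ge2$,** then (3) holds for every $N\ge 2$. Hence $s\ge2$, that is, $r\le n^2/4$.

**If $Q<2$,** choose $N\ge2$ with $\lambda_{N-1}<Q\le\lambda_N$. Since $Q<\lambda_{N+1}$, part (i) gives $d_N=0$, and so $s=\lambda_N$. Moreover $d_{N-1}\ne0$, because otherwise (2), read backwards, would give $x_0=0$. So (i) also gives $Q\ge\lambda_N$. Therefore

$$Q=\lambda_N=n/\sqrt r .$$

Now $Q^2=n^2/r$ is a rational eigenvalue of the integer matrix $A_N^2$, hence an integer. Since $0<Q^2<4$, it is $1$, $2$ or $3$. These are cases (a), (b) and (c). In case (a), $T$ is a projection of full rank, so $T=I$.

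### 2.3. The bound $Q\ge n/r$

Write $\bar V$ for the entrywise conjugate of a matrix, $V^t$ for its transpose, $\|V\|$ for its operator norm, and $\|V\|_2^2=\operatorname{tr}V^*V$.

Choose an orthogonal basis $t_1,\dots,t_r$ of $E$ with $\|t_k\|^2=Q$, so that $T=\sum_kt_kt_k^*$. Using the standard basis $(e_a)$ of $H$, define $n\times n$ matrices $V_k$ and $C_{kl}$ by

$$t_k=\sum_{a,b}(V_k)_{ab}\,e_a\otimes e_b,\qquad C_{kl}=V_k\bar V_l .$$

Then $\|V_k\|_2^2=Q$. For $y\in H$, the vector $z=y\otimes t_l$ satisfies $T_2z=Qz$ and $(t_k^*\otimes I)z=V_l^tV_k^*y=C_{kl}^*y$. Therefore

$$\sum_k\|C_{kl}^*y\|^2=\langle z,T_1z\rangle=Q^{-2}\langle z,T_2T_1T_2z\rangle=Q^{-1}\|z\|^2=\|y\|^2 .$$

That is,

$$\sum_kC_{kl}C_{kl}^*=I\qquad\text{for each }l.\tag{4}$$

In particular $\|C_{kl}\|\le1$. By the Cauchy–Schwarz inequality,

$$\operatorname{tr}(C_{kl}C_{kl}^*)=\operatorname{tr}(C_{kl}^*V_k\bar V_l)\le\|C_{kl}^*V_k\|_2\,\|V_l\|_2\le Q .$$

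Taking the trace of (4) gives $n\le rQ$. This completes case (d) and the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

We use only the notation of §2.3 and identity (4). Exchanging the two factors of $H\otimes H$ turns $T$ into another solution of the same relations, with each $V_k$ replaced by $V_k^t$. We call this the *flip*. Applied to the flipped solution, (4) reads

$$\sum_lC_{kl}^*C_{kl}=I\qquad\text{for each }k.\tag{5}$$

The flip exchanges the two partial traces of $T$, which are the Hermitian matrices

$$L=\sum_kV_kV_k^*,\qquad R=\sum_kV_k^t\bar V_k .$$

Put $M=LR$.

**Step 1: $M$ is invertible, and its spectrum is invariant under $\mu\mapsto r^2/\mu$.**

Summing (4) over $l$, and then conjugating, gives

$$\sum_kV_k\bar LV_k^*=rI,\qquad\sum_l\bar V_lLV_l^t=rI.\tag{6}$$

If $Ly=0$, then $V_k^*y=0$ for all $k$, so $y=0$ by (6). Thus $L$ is invertible. By the flip, so is $R$, and hence so is $M$.

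The second identity in (6) gives $\sum_{k,l}C_{kl}LC_{kl}^*=rL$. Together with (4) and (5), this yields

$$\begin{aligned}
\sum_{k,l}\|LC_{kl}-C_{kl}L\|_2^2
&=\sum_{k,l}\operatorname{tr}\bigl(L^2C_{kl}C_{kl}^*+L^2C_{kl}^*C_{kl}-2LC_{kl}LC_{kl}^*\bigr)\\
&=(r+r-2r)\operatorname{tr}L^2=0 .
\end{aligned}$$

So $L$ commutes with every $C_{kl}$. Using $L^t=\sum_l\bar V_lV_l^t$ and (6), we obtain

$$LV_kL^t=\sum_lLC_{kl}V_l^t=V_k\sum_l\bar V_lLV_l^t=rV_k .$$

The flip gives $RV_k^tR^t=rV_k^t$, whose transpose is $RV_kR^t=rV_k$. Hence

$$MV_kM^t=r^2V_k .$$

Let $\mu$ be an eigenvalue of $M$, and choose $y\ne0$ with $M^ty=\mu y$. Since $\sum_kV_k^*V_k=\bar R$ is invertible, some $V_ky$ is nonzero. By the last display, this vector is an eigenvector of $M$ with eigenvalue $r^2/\mu$.

**Step 2: a singular value estimate.**

Let $X$ be the block row $(V_1\ \cdots\ V_r)$, and let $Y$ be the block column with blocks $\bar V_1,\dots,\bar V_r$. Then $XX^*=L$ and $Y^*Y=R$. The matrix $Z=YX$ is the $r\times r$ array of blocks $\bar C_{kl}$.

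The matrices $Z^*Z=X^*RX$ and $XX^*R=M$ have the same nonzero eigenvalues, with multiplicity. So $Z$ has exactly $n$ nonzero singular values $\sigma_1,\dots,\sigma_n$, and their squares are the eigenvalues of $M$. By (4) and the Cauchy–Schwarz inequality for the trace norm,

$$\sum_i\sigma_i^2=\sum_{k,l}\|C_{kl}\|_2^2=rn,\qquad\sum_i\sigma_i\le\|Y\|_2\|X\|_2=rQ .$$

Each block of $Z$ has operator norm at most $1$, so every $\sigma_i\le\|Z\|\le r$. By Step 1, $r/\sigma_i$ is also a singular value of $Z$, so $\sigma_i\ge1$. Thus $(\sigma_i-1)(r-\sigma_i)\ge0$, that is, $\sigma_i^2+r\le(r+1)\sigma_i$. Summing over $i$ gives

$$2rn\le(r+1)\,rQ,$$

which is Theorem 2. ∎

The bound is attained whenever $r+1$ divides $n$. Indeed, for all $p,r\ge1$, Bytsko constructs solutions of rank $r$ with $n=p(r+1)$ and $Q=2p$ [2, Propositions 4 and 8].
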